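\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cl}{\mathbb C\mathsf l}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\BU}{\mathsf{BU}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\wK}{\widetilde K}

\begin{document}

\noindent{\large\bf Lipschitz structures and spinor bundles of least rank}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Let $\alpha(j)$ be the number of ones in the binary expansion of $j$. It is shown that every Riemannian manifold of dimension $m$ carries a bundle of faithful complex Clifford modules of rank $2^{m-\alpha(m-1)}$ if $4\nmid m$, and of twice that rank if $4\mid m$. The signature is arbitrary, and the manifold need not be compact or orientable. In every dimension there is a closed manifold on which this rank cannot be lowered. The least rank is also found for orientable manifolds, where dimension eight is exceptional. The proofs rest on a K-theoretic criterion for the existence of a spinor bundle of given multiplicity. In multiplicity one, the condition of Friedrich and Trautman for the existence of a Lipschitz structure is corrected: an odd-dimensional manifold has such a structure if, and only if, its orientation cover is spin$^c$.\\

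\noindent{\bf Keywords:} Clifford modules, Lipschitz structures, spin$^c$ and spin$^h$ structures, K-theory\\

\noindent{\bf Mathematics Subject Classification (2020):} Primary 53C27; Secondary 15A66, 19L50, 57R15.}

\section{Introduction}

\noindent A Dirac operator can be written down on any bundle of Clifford modules, and two such bundles are familiar. The exterior algebra exists on every Riemannian $m$-manifold, but its rank $2^m$ is large. A faithful spinor bundle has rank only $2^n$, where $n=[(m+1)/2]$, but there are obstructions to its existence. The purpose of this paper is to determine exactly how far the rank can be lowered from $2^m$ when nothing is assumed about the manifold.

Friedrich and Trautman \cite{FT} proved that faithful spinor bundles are the bundles associated with Lipschitz (lpin) structures, and they proposed a topological condition for the existence of these structures; see also \cite{BT}. Lazaroiu and Shahbazi \cite{LS1,LS2} extended the correspondence to weakly faithful modules and found the obstructions for irreducible ones; for a recent account see \cite{Ar}. When the obstructions do not vanish, one is led to bundles whose fibres consist of $k$ copies of the spinor representation. Teichner and Vogt \cite{TV} showed that $k=1$ suffices on all orientable $4$-manifolds. Albanese and Milivojevi\'c \cite{AM} showed that compact orientable manifolds of dimension at most $7$ are spin$^h$, so that $k=2$ suffices for them; in the non-compact case of dimensions $6$ and $7$ they needed a further hypothesis. For closed orientable manifolds of any dimension $m\ge2$, the immersion theorem of Cohen \cite{Co} gives $k=2^{[(m-\alpha(m)-1)/2]}$ by means of normal spinors. The question is also a case of the topological period--index problem of Antieau and Williams \cite{AW}, for the Brauer class $W_3$.

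We prove that the least multiplicity available on all $m$-manifolds is
\begin{equation}\label{e:mu}
\mu(m)=\begin{cases}\mu_0(m)&\text{if }4\nmid m,\\ 2\mu_0(m)&\text{if }4\mid m,\end{cases}
\qquad\text{where}\quad \mu_0(m)=2^{\,n-1-\alpha(n-1)}.
\end{equation}
For orientable manifolds it is $\mu_0(m)$, except that it is $4$ for $m=8$ (Theorem \ref{t:main}). This improves the bound from immersions by a factor that is unbounded as $m$ varies. The number $\mu_0(m)$ is the largest power of $2$ dividing $(n-1)!$. The same factorial was obtained by Rozhdestvenskii \cite{Ro}, by K-theoretic means, as a lower bound in Steenrod's problem for stably complex manifolds. Our lower bound for orientable manifolds is essentially a counterpart of his, and we share with him the use of the fibre of a map to rational Eilenberg--Mac Lane spaces. The main points here are the matching upper bound, valid without compactness, and the exact answer for non-orientable manifolds.

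Section \ref{s:mult} introduces multiple spinor bundles and reduces their study to oriented manifolds of even dimension. Section \ref{s:top} contains the conditions for their existence and the upper bound. It begins with lpin structures, for which the condition stated in \cite{FT} turns out to be necessary but not sufficient. The extremal manifolds are constructed in Section \ref{s:ext}. In Section \ref{s:least} we prove the main theorem; on the way we show that all orientable manifolds of dimensions $6$ and $7$ are spin$^h$.

\section{Notation and preliminaries}\label{s:not}

\noindent Manifolds are smooth, second countable, without boundary and, unless the context indicates otherwise, connected. We keep the notation $n=[(m+1)/2]$. The largest power of $2$ dividing $j$ is written $j_{(2)}$, so that $(j!)_{(2)}=2^{j-\alpha(j)}$. The trivial real line bundle is denoted by $\R$, and the Thom space of a real vector bundle $V\to X$ by $X^V$. We put $W_{j+1}=\delta w_j$, where $\delta$ is the integral Bockstein homomorphism.

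Let $V$ have rank $m$ and a non-degenerate metric $g$, and let $\Cl(V)$ be its complex Clifford bundle. A \emph{module} over $V$ is a complex vector bundle $\varSigma$ with a bundle map $\tau:V\to\End\varSigma$ such that $\tau(v)^2=g(v,v)$. One can split $V$ orthogonally into a positive and a negative subbundle and multiply $\tau$ by $\sqrt{-1}$ on the latter. Moreover, any two positive metrics on $V$ are isometric. Questions of existence are therefore independent of $g$, and we assume it to be positive.

As in \cite{FT}, the irreducible representation of the Clifford algebra for $m$ even is called the \emph{Dirac} representation. For $m$ odd there are two irreducible \emph{Pauli} representations, and their sum is the \emph{Cartan} representation. The Dirac and Cartan representations are faithful and have dimension $2^n$. If $V$ is oriented, then $\omega$ denotes the volume element, rescaled so that $\omega^2=1$, and $\varSigma^\pm$ are its eigenbundles in a module $\varSigma$. For $m$ odd they are submodules; for $m$ even they are interchanged by $\tau(v)$.

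For a pointed CW complex $T$, the group $\wK^0(T)$ consists of the pointed homotopy classes of maps to $\Z\times\BU$, and $\wK_0(T)$ is reduced K-homology. The generator of $\wK^0(S^{2r})$ is $\beta$. For an oriented manifold $Y$ of even dimension we put
\[
K_c(Y)=\varinjlim\wK^0(C/\partial C),
\]
where $C$ runs over the compact submanifolds with boundary of codimension zero. This group is countable. Its elements have Chern classes $c_j$ and additive integral Newton classes $s_j=j!\ch_j$, $j\ge1$, with compact supports, and $\ch$ is injective on $K_c(Y)\otimes\Q$. A disc in $Y$ defines the \emph{point class} $\beta_Y\in K_c(Y)$. Its Chern character lies in the top degree, and $\int_Y\ch\beta_Y=1$.

Besides Bott periodicity, we use the following facts.
\begin{enumerate}
\item[(F1)] Let $Y$ be properly embedded in a Euclidean space with normal bundle $\nu$ of even rank $2r>0$. There is an isomorphism $K_c(Y)\cong\wK_0(Y^\nu)$ that takes $\beta_Y$, up to sign, to the class of a fibre $S^{2r}\subset Y^\nu$. This is the limit over $C$ of Atiyah's duality between $C/\partial C$ and $C^\nu$ \cite{At}.
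\item[(F2)] For every pointed CW complex $T$, evaluation maps $\wK^0(T)$ onto $\Hom(\wK_0(T),\Z)$. This is part of Anderson's universal coefficient theorem \cite{Yo}.
\item[(F3)] Every integral homology class of a CW complex has an odd multiple that is represented by a closed oriented manifold, possibly disconnected \cite[\S15]{CF}.
\item[(F4)] A countable subgroup of a product of copies of $\Z$ is free \cite[\S19]{Fu}.
\end{enumerate}

\section{Multiple spinor bundles}\label{s:mult}

\begin{defn}
Let $k\ge1$. A module over $V$ is a \emph{$k$-fold spinor bundle} if each of its fibres is the sum of $k$ Dirac representations ($m$ even) or of $k$ Cartan representations ($m$ odd). The \emph{spinor index} $d(M)$ of a manifold $M$ is the greatest common divisor of all $k$ for which $TM$ admits a $k$-fold spinor bundle.
\end{defn}

A $k$-fold spinor bundle has rank $2^nk$. The bundle $\Cl(TM)$ is itself a $2^{m-n}$-fold spinor bundle, so \emph{$d(M)$ is a power of $2$}. By Theorems 2 and 3 of \cite{FT}, a manifold admits a $1$-fold spinor bundle precisely when it has an lpin structure. An oriented vector bundle admits one precisely when it is spin$^c$, that is, when $W_3=0$ \cite{Pl,LS2}.

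\begin{prop}\label{p:morita}
Let $V\to X$ have rank $m$, let $L=\det V$, and let $\pi:\widetilde X\to X$ be the double cover formed by the orientations of the fibres of $V$.

\noindent{\rm(i)} For $m$ odd and $V$ oriented, the following are equivalent: $V$ admits a $k$-fold spinor bundle; $V$ admits a module whose fibres are sums of $k$ equivalent Pauli representations; $V\oplus\R$ admits a $k$-fold spinor bundle.

\noindent{\rm(ii)} For $m$ odd, $V$ admits a $k$-fold spinor bundle if, and only if, $\pi^*V$ does.

\noindent{\rm(iii)} For $m$ even, $V$ admits a $k$-fold spinor bundle if, and only if, $V\oplus L\oplus\R$ does. If $\pi^*V$ admits a $k$-fold spinor bundle, then $V$ admits a $2k$-fold one.

\noindent{\rm(iv)} If $V$ and $V'$ are oriented, of even rank, and $V\oplus V'$ is trivial, then $V$ admits a $k$-fold spinor bundle if, and only if, $V'$ does.
\end{prop}

\begin{proof}
(i) The first condition gives the second on passing to $\varSigma^+$. If $(\varSigma_0,\tau)$ is as in the second, then
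\[
(v,t)\mapsto\begin{pmatrix}\tau(v)&t\\ t&-\tau(v)\end{pmatrix}
\]
makes $\varSigma_0\oplus\varSigma_0$ a $k$-fold spinor bundle over $V\oplus\R$. The third gives the first, since the Dirac representation restricts to the Cartan representation of a hyperplane.

(ii) Spinor bundles pull back. Conversely, let $\varSigma$ be a $k$-fold spinor bundle over the canonically oriented bundle $\pi^*V$. The fibre of $\pi_*\varSigma^+$ at $x$ is the sum of the fibres of $\varSigma^+$ at the two orientations of $V_x$. These orientations have opposite volume elements, so each Pauli representation occurs $k$ times.

(iii) Given a $k$-fold spinor bundle over $V$, let a unit vector of $L_x$ act as the volume element of the corresponding orientation of $V_x$. This gives a module over the oriented bundle $V\oplus L$ whose fibres are sums of $k$ equivalent Pauli representations. Conversely, such a module restricts to a $k$-fold spinor bundle over $V$. Now apply (i). For the last assertion take the direct image by $\pi$.

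(iv) Let $\mathcal S$ be the trivial Dirac bundle of $V\oplus V'$, and let $\varSigma$ be a $k$-fold spinor bundle over $V$. The operators $\omega v'$, where $\omega$ is the volume element of $V$ and $v'\in V'$, commute with $\Cl(V)$ and have squares $|v'|^2$. They make $\Hom_{\Cl(V)}(\varSigma,\mathcal S)$ a module over $V'$. Counting dimensions shows that it is $k$-fold. The roles of $V$ and $V'$ are symmetric.
\end{proof}

With an $m$-manifold $M$ we now associate an orientable manifold $Y(M)$ of even dimension. For $m$ even it is the total space of $\det TM\oplus\R$. For $m$ odd it is $\widetilde M\times\R$, where $\widetilde M$ is a component of the orientation cover. In both cases $Y(M)$ has the homotopy type of a complex of dimension at most $m$. By Proposition \ref{p:morita}, \emph{$M$ and $Y(M)$ admit $k$-fold spinor bundles for the same values of $k$}. In particular, they have the same index.

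\section{Topological conditions}\label{s:top}

\subsection{Lipschitz structures}

Theorem 5 of \cite{FT} states that an odd-dimensional manifold has an lpin structure if, and only if, condition (iii) below holds without the requirement on $w_1$. That requirement, which has an analogue in the real theory \cite{LS1}, cannot be omitted.

\begin{thm}\label{t:lpin}
For a manifold $M$ of odd dimension the following are equivalent:

\noindent{\rm(i)} $M$ admits an lpin structure;

\noindent{\rm(ii)} the orientation cover of $M$ is spin$^c$;

\noindent{\rm(iii)} there is a real plane bundle $E$ over $M$ such that $w_1(E)=w_1(TM)$ and $w_2(TM)+w_2(E)$ is the reduction of an integral class.
\end{thm}

\begin{proof}
Proposition \ref{p:morita}(ii) shows that (i) and (ii) are equivalent. Let $\pi$ be the orientation cover and $\cZ$ the local system of twisted integers. The system $\pi_*\Z$ has stalk $\Z^2$, and its monodromy interchanges the coordinates. There is an exact sequence
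\[
0\to\pi_*\Z\to\Z\oplus\cZ\to\Z_2\to0
\]
with maps $(a,b)\mapsto(a+b,a-b)$ and $(x,y)\mapsto x+y$. It maps to the sequence $0\to\pi_*\Z\xrightarrow{2}\pi_*\Z\to\pi_*\Z_2\to0$ by the identity on the left, by $(x,y)\mapsto(x+y,x-y)$ in the middle, and by the diagonal on the right. Its connecting homomorphism is therefore $\delta\circ\pi^*$. Hence (ii) holds precisely when $w_2(TM)$ is the sum of the reductions of classes $c\in H^2(M;\Z)$ and $e\in H^2(M;\cZ)$. Finally, the elements of $H^2(M;\cZ)$ are exactly the twisted Euler classes of the plane bundles $E$ with $w_1(E)=w_1(TM)$, and the Euler class reduces to $w_2(E)$.
\end{proof}

\begin{exmp}
The Dold manifold $P=(S^1\times\C P^2)/\Z_2$ has mod $2$ cohomology $\Z_2[x,y]/(x^2,y^3)$, where $\deg x=1$ and $\deg y=2$, and $w(TP)=(1+x)(1+x+y)^3$ \cite{Do}. Thus $w_1=0$, $w_2=y$ and $w_3=xy\ne0$. The manifold is orientable and not spin$^c$, so it has no lpin structure. But the Hopf bundle descends to a real plane bundle $E$ with $w(E)=1+x+y$, and $w_2(TP)+w_2(E)=0$. The product of $P$ with the Klein bottle, with the pull-back of $E$, is a non-orientable example of the same kind.
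\end{exmp}

\subsection{Higher multiplicities}

Let $X$ be a manifold or a connected CW complex of finite dimension, and let $V\to X$ be oriented of rank $2r>0$. Denote by $D(V)\subset\Z$ the image of the restriction to a fibre,
\[
\wK^0(X^V)\to\wK^0(S^{2r})=\Z.
\]
The next proposition is a form of the known relation between Clifford modules and the K-theory of Thom spaces \cite{ABS,DK}. We give a proof that controls the rank and needs no compactness.

\begin{prop}\label{p:thom}
If $V$ admits a $k$-fold spinor bundle, then $k\in D(V)$. The converse holds, for $k\ge1$, if $X$ has the homotopy type of a complex of dimension at most $2k+1$.
\end{prop}

\begin{proof}
A module $\varSigma$ defines the difference class $[\varSigma^+,\varSigma^-;\tau]\in\wK^0(X^V)$ of \cite{ABS}. This makes sense because vector bundles over a finite-dimensional base have complements. If $\varSigma$ is $k$-fold, then the class restricts to $k\beta$ on a fibre, with the sign of $\beta$ chosen suitably.

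For the converse, let $\mathcal E\to X$ be the bundle whose fibre at $x$ is the space of pointed maps $V_x\cup\{\infty\}\to\BU$ that represent $k\beta$. By Bott periodicity this fibre is equivalent to $\BU$. The hypothesis $k\in D(V)$ says that $\mathcal E$ has a section.

Let $N$ be large, and let $\mathcal G\to X$ be the bundle whose fibre at $x$ consists of the submodules of $\Cl(V_x)^{\oplus N}$ of multiplicity $k$. Write $\Cl(V_x)^{\oplus N}\cong S\otimes\C^{2^rN}$, where $S$ is the Dirac representation. The fibre is then identified with the Grassmannian of $k$-planes in $\C^{2^rN}$. Over $\mathcal G$ there is a tautological $k$-fold spinor bundle. A map to $\BU$ representing its difference class defines, by adjunction, a map $\mathcal G\to\mathcal E$ over $X$.

On a fibre of $\mathcal G$ the tautological module is $S\otimes\gamma_k$, where $\gamma_k$ is the canonical bundle of the Grassmannian, and its difference class is $\beta\times\gamma_k$. So the map of fibres classifies the stable class of $\gamma_k$. Since $\BU(k)\to\BU$ is $(2k+1)$-connected, the same is true of the map of fibres for large $N$, and hence of $\mathcal G\to\mathcal E$. The section of $\mathcal E$ therefore lifts, up to homotopy, to a map $X\to\mathcal G$. By homotopy lifting this map can be deformed to a section, which can be taken smooth if $X$ is a manifold. A section of $\mathcal G$ is a $k$-fold spinor bundle.
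\end{proof}

\begin{prop}\label{p:dual}
Let $Y$ be an oriented manifold of even dimension, with normal bundle $\nu$ as in {\rm(F1)}. Then
\begin{equation}\label{e:dual}
d(Y)\Z=D(\nu)=\{\phi(\beta_Y)\mid\phi\in\Hom(K_c(Y),\Z)\}.
\end{equation}
If the Chern character of $\xi\in K_c(Y)$ lies in the top degree, then
\begin{equation}\label{e:int}
d(Y)\int_Y\ch\xi\in\Z.
\end{equation}
\end{prop}

\begin{proof}
By Propositions \ref{p:morita}(iv) and \ref{p:thom}, the group $D(\nu)$ contains all the multiplicities of spinor bundles on $Y$, and all its large elements are such multiplicities. This gives the first equality. The second follows from (F1) and (F2). If $\xi$ is as stated, then $\xi=(\int_Y\ch\xi)\beta_Y$ in $K_c(Y)\otimes\Q$. Applying a homomorphism $\phi$ with $\phi(\beta_Y)=d(Y)$ gives \eqref{e:int}.
\end{proof}

\begin{thm}\label{t:crit}
Let $M$ be an $m$-manifold, let $Y=Y(M)$, and suppose that $k=1$ or $2k+1\ge m$. Then $M$ admits a $k$-fold spinor bundle if, and only if, $d(M)$ divides $k$. If $M$ is closed, then this is equivalent to the condition that $k\int_Y\ch\xi$ be an integer for every $\xi\in K_c(Y)$ whose Chern character lies in the top degree.
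\end{thm}

\begin{proof}
The divisibility is necessary by definition. If it holds, then $k\in D(\nu)$ by \eqref{e:dual}. For $2k+1\ge m$, Proposition \ref{p:thom} provides a $k$-fold spinor bundle over $\nu$. For $k=1$ it provides one over the $3$-skeleton of $Y$. Restriction to this skeleton is injective on $H^3$, so $W_3(\nu)=0$, and there is a $1$-fold spinor bundle over $\nu$ on all of $Y$. In both cases Proposition \ref{p:morita} gives the required bundle on $M$.

If $M$ is closed, then $K_c(Y)$ is finitely generated, and \eqref{e:dual} shows that $\beta_Y$ is divisible by $d(M)$ modulo torsion. Together with \eqref{e:int}, this shows that the integrals in question form the group $d(M)^{-1}\Z$.
\end{proof}

The restriction on $k$ cannot be dropped; see Example \ref{ex:8}.

\subsection{A bound for the index}

For orientable $4$-manifolds, the following theorem is that of Teichner and Vogt \cite{TV}. The passage to a free quotient in the proof is modelled on their argument.

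\begin{thm}\label{t:upper}
The spinor index of an $m$-manifold divides $\mu(m)$. If the manifold is orientable, then the index divides $\mu_0(m)$.
\end{thm}

\begin{proof}
We first show that, for every oriented manifold $Y$ of dimension $2n$,
\begin{equation}\label{e:fact}
d(Y)\quad\text{divides}\quad(n-1)!.
\end{equation}
Put $d=d(Y)$ and $G=K_c(Y)$. Let $G_0$ be the intersection of the kernels of all homomorphisms $G\to\Z$. The group $G/G_0$ is free by (F4). By \eqref{e:dual}, the coordinates of $\beta_Y$ in a basis of $G/G_0$ are divisible by $d$. So there is $\xi\in G$ such that $\beta_Y-d\xi\in G_0$.

For $1\le j\le n$ and $a\in H^{2n-2j}(Y;\Z)$, the formula $\eta\mapsto\int_Ya\,s_j(\eta)$ defines a homomorphism $G\to\Z$. Therefore
\[
\int_Ya\,s_j(\xi)=0\quad\text{for }j<n,\qquad\int_Ys_n(\xi)=\frac{n!}{d}.
\]
Take $a=c_{n-j}(\xi)$ and integrate Newton's identity $nc_n=\sum_{j=1}^n(-1)^{j-1}c_{n-j}s_j$. The result is
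\[
\int_Yc_n(\xi)=(-1)^{n-1}\frac{(n-1)!}{d}.
\]
The left side is an integer, which proves \eqref{e:fact}.

Recall that the index is a power of $2$. If $m=2n-1$, apply \eqref{e:fact} to $Y(M)$. If $m=2n$ and $M$ is orientable, apply it to $M$. Let finally $m=2n$ and let $M$ be non-orientable. Since $\dim Y(M)=2n+2$, the index divides $(n!)_{(2)}$, which equals $\mu_0(m)$ for $n$ odd. For $n$ even, Proposition \ref{p:morita}(iii) shows that $d(M)$ divides twice the index of the orientation cover, and hence divides $2\mu_0(m)$.
\end{proof}

\section{Manifolds of maximal index}\label{s:ext}

\noindent To obtain a large index from \eqref{e:int}, we need a K-theory class whose Chern character lies in the top degree and has a large denominator. Such classes arise from spheres that are highly divisible in homology.

Let $\lambda$ be a real vector bundle of rank $s\ge1$ over a connected CW complex $X$, and let $\cZ$ be its orientation system. For $\xi\in\wK^0(X^\lambda)$, denote by $a_j\in H^j(X;\cZ\otimes\Q)$ the classes that correspond to the components of $\ch\xi$ under the Thom isomorphism.

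\begin{prop}\label{p:real}
Let $m\ge2$, let $m+s$ be even, and assume $a_0=a_1=0$. Suppose that a map $f:S^m\to X$, a class $y\in H_m(X;\cZ)$ and an integer $q\ge1$ satisfy
\[
\langle a_m,f_*[S^m]\rangle=\pm1,\qquad f_*[S^m]=qy.
\]
Then there are a closed $m$-manifold $M$ and a map $h:M\to X$ such that the total space $Y$ of $h^*\lambda$ is orientable and $q_{(2)}$ divides $d(Y)$.
\end{prop}

\begin{proof}
For $2\le j<m$, the class $a_j$ is the obstruction to a section of a fibration over $X$ with fibre $K(\Q,j-1)$. Let $X'\to X$ be the fibre product of these fibrations. A map to $X$ lifts to $X'$ precisely when it pulls back all these classes to zero. In particular, $f$ lifts.

The fibre of $X'\to X$ has the mod $p$ homology of a point for every prime $p$. By the Serre spectral sequence, the relative groups $H_*(X,X';\cZ/p)$ vanish, so $H_*(X,X';\cZ)$ is a rational vector space. The image of $qy$ in this space is zero, and hence so is the image of $y$. Thus $y$ comes from a class
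\[
y'\in H_m(X';\cZ)\cong\widetilde H_{m+s}((X')^\lambda;\Z).
\]

By (F3), an odd multiple $\ell y'$ is represented by a map from a closed oriented manifold to $(X')^\lambda$. Make this map transverse to the zero section. The inverse image of the zero section is a closed $m$-manifold $M'$, possibly disconnected, with a map $h:M'\to X$ that factors through $X'$. A tubular neighbourhood of $M'$ is oriented and is identified with the total space $Y'$ of $h^*\lambda$. The class $\xi$ pulls back to an element $\xi'\in K_c(Y')$. Since $h^*a_j=0$ for $j<m$, its Chern character lies in the top degree, and
\[
\int_{Y'}\ch\xi'=\ell\langle a_m,y\rangle=\pm\frac{\ell}{q}.
\]
As $\ell$ is odd, the integral over at least one component $Y$ of $Y'$ has a denominator divisible by $q_{(2)}$. Now use \eqref{e:int}.
\end{proof}

\begin{thm}\label{t:lower}
For every $m\ge1$ there are a closed orientable $m$-manifold of index $\mu_0(m)$ and a closed $m$-manifold of index $\mu(m)$.
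\end{thm}

\begin{proof}
By Theorem \ref{t:upper} it suffices to make the index divisible by these numbers. We may assume $n\ge2$.

\smallskip
\noindent(i) Let $m=2n-1$. Take $X=\SU$ and $\lambda=\R$, and let $\xi$ be adjoint to the inclusion $\SU\to\mathsf U\simeq\Omega\BU$. Then $a_0=a_1=0$. A generator $f$ of $\pi_{2n-1}(\SU)$ corresponds to a generator of $\wK^0(S^{2n})$, on which $\ch_n$ has the value $\pm1$ and $c_n$ has the value $\pm(n-1)!$. The ring $H^*(\SU;\Z)$ is the exterior algebra on the classes obtained from $c_2,c_3,\dots$ by looping, and products vanish on a sphere. Since the homology of $\SU$ is free, $f_*[S^m]$ is divisible by $(n-1)!$.

Proposition \ref{p:real} yields a closed orientable manifold $M$ such that $\mu_0(m)$ divides $d(M\times\R)=d(M)$. By Proposition \ref{p:morita}(i), the manifold $M\times S^1$ has the same index. This settles the orientable case in all dimensions.

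\smallskip
\noindent(ii) It remains to treat $m=2n$ with $n$ even. Let $\varOmega$ be the space of null-homotopic pointed maps $S^2=\R^2\cup\{\infty\}\to\BU$. By Bott periodicity it can be identified with $\BU$, up to homotopy, in such a way that the evaluation map
\begin{equation}\label{e:ev}
S^2\wedge\varOmega_+\to\BU
\end{equation}
represents $\beta\times\gamma$. Here $\gamma$ is the universal class of virtual rank zero. The reflection $(v,t)\mapsto(-v,t)$ of $\R^2$ induces an involution $\iota$ of $\varOmega$. Since the reflection changes the sign of $\beta$, we have $\iota^*\gamma=-\gamma$. Therefore $\iota_*$ is the antipode of the commutative Hopf algebra
\[
H_*(\varOmega;\Z)=H_*(\BU;\Z)=\Z[x_1,x_2,\dots].
\]
Here $x_j$ is the class of $\C P^j$, mapped to $\BU$ by the reduced hyperplane bundle, and $x_0=1$.

Put $\bar x_j=\iota_*x_j$. The series $x(T)=\sum x_jT^j$ is group-like, and its inverse is $\sum\bar x_jT^j$. Hence $\sum_jx_j\bar x_{n-j}=0$, and the coefficient
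\[
u=\sum_{j=0}^nj\,x_j\bar x_{n-j}
\]
of $T^n$ in $Tx'(T)/x(T)$ is primitive. The class $\ch_n\gamma$ vanishes on decomposable elements and has the value $1/n!$ on $x_n$. So its value on $u$ is $1/(n-1)!$. The primitive elements of $H_{2n}(\BU;\Q)$ form a line. It follows that the generator $f_0$ of $\pi_{2n}(\varOmega)$ on which $\ch_n\gamma$ equals $1$ satisfies $f_{0*}[S^{2n}]=(n-1)!\,u$.

Because $n$ is even, the class
\[
z=\sum_{j>n/2}\Bigl(j-\frac n2\Bigr)x_j\bar x_{n-j}
\]
is integral. The involution $\iota_*$ interchanges $x_j\bar x_{n-j}$ and $x_{n-j}\bar x_j$, so
\begin{equation}\label{e:z}
z-\iota_*z=\sum_{j=0}^n\Bigl(j-\frac n2\Bigr)x_j\bar x_{n-j}=u.
\end{equation}

Now take $X=(\varOmega\times S^\infty)/\Z_2$, replaced if necessary by an equivalent CW complex. Let $L$ be the line bundle of the double cover $\pi:\varOmega\times S^\infty\to X$, and put $\lambda=L\oplus\R$. The map \eqref{e:ev} is invariant under the simultaneous action of the reflection and of $\iota$. It therefore defines a class $\xi\in\wK^0(X^\lambda)$, and $\pi^*a_{2j}=\ch_j\gamma$. We have $a_0=0$ because $\gamma$ has rank zero, and $a_1=0$ by parity.

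The deck transformation reverses the orientation of $\pi^*\lambda$. So the homomorphism $\pi_*:H_*(\varOmega;\Z)\to H_*(X;\cZ)$ satisfies $\pi_*\iota_*=-\pi_*$. For $f=\pi\circ f_0$, equation \eqref{e:z} gives
\[
f_*[S^{2n}]=2(n-1)!\,\pi_*z.
\]
Proposition \ref{p:real} applies with $q=2(n-1)!$. The orientability of $Y$ means that $h^*L\cong\det TM$, so $Y=Y(M)$. Hence $2\mu_0(m)$ divides $d(M)$.
\end{proof}

\section{Spinor bundles of least rank}\label{s:least}

\noindent In dimensions $6$, $7$ and $8$ the multiplicity $\mu_0(m)=2$ lies outside the range of Theorem \ref{t:crit}, and separate arguments are needed. Recall that an oriented manifold is \emph{spin$^r$} if it carries an oriented bundle of rank $r$ whose second Stiefel--Whitney class is $w_2(TM)$. The case $r=3$ is called \emph{spin$^h$}. The group $\mathsf{Spin}_r$ has a complex representation of dimension $2^{[(r-1)/2]}$ in which $-1$ acts as $-1$. Twisting by this representation shows that a spin$^r$ manifold admits a $2^{[(r-1)/2]}$-fold spinor bundle.

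\begin{lemma}
Every orientable manifold of dimension $6$ or $7$ is spin$^h$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{AM}, this is true for compact manifolds, and it is true for a non-compact one if, and only if, $W_5=0$. On a closed orientable manifold of dimension at most $7$, the total Wu class is $1+w_2$, so $w_4=w_2^2$. The same relation holds without compactness. Indeed, a mod $2$ cohomology class vanishes if it vanishes on all compact submanifolds of codimension zero, and each of these embeds in its closed orientable double. Since $w_2^2$ is the reduction of $p_1$, we obtain $W_5=\delta w_4=0$.
\end{proof}

\begin{exmp}\label{ex:8}
There is a closed orientable $8$-manifold with no $k$-fold spinor bundle for $k\le3$. We adapt the rational surgery construction of manifolds that are not spin$^h$ in \cite{AM}.

Consider a simply connected rational Poincar\'e complex of dimension $8$, with a fundamental class and rational classes $p_1$, $p_2$. The theorem of Barge and Sullivan \cite[Theorem 2.1]{Su} states that these data are realized by a closed simply connected manifold under three conditions: the intersection form is a sum of forms $\langle\pm1\rangle$; the signature formula holds; and $p_1^2$, $p_2$ evaluate to the Pontryagin numbers of some closed manifold. Take the rationalization of $\mathbb HP^2$, with cohomology $\Q[u]/(u^3)$ and $\int u^2=1$, and put
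\[
p_1=12u,\qquad p_2=27u^2.
\]
Then $7\cdot27-144=45$, as the signature formula requires, and $(144,27)$ are the Pontryagin numbers of $18[\C P^4]-17[\C P^2\times\C P^2]$. Let $M$ be the resulting manifold. Its intersection form is unimodular, so $u$ generates $H^4(M;\Z)$ modulo torsion. Moreover $\hat A(M)=1-\frac12u+\frac5{32}u^2$.

Suppose that $\varSigma$ is a $2$-fold spinor bundle on $M$. Locally it is the product of the Dirac bundle $S$ and a Hermitian bundle of rank $2$. The traceless skew-Hermitian endomorphisms of the second factor form a globally defined real bundle $A$ of rank $3$, and rationally $p_1(A)=tu$ for some $t\in\Z$. Since $H^2(M;\R)=0$, the relative Chern character is
\[
\ch(\varSigma/S)=2\cosh\bigl(\tfrac12\sqrt{p_1(A)}\bigr)=2+\frac t4u+\frac{t^2}{192}u^2.
\]
By the index theorem \cite[Chapter 4]{BGV}, the number
\[
\int_M\hat A(M)\ch(\varSigma/S)=\frac{(t-12)^2-84}{192}
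\]
is an integer. Then $t$ is even and $(t/2-6)^2\equiv5\pmod{16}$, which is impossible.

Thus $M$ has no $2$-fold spinor bundle, and therefore no $1$-fold one. By Theorems \ref{t:crit} and \ref{t:upper}, $d(M)=2$, which also excludes $k=3$.
\end{exmp}

\begin{thm}\label{t:main}
Let $m\ge1$, and let $\mu(m)$ and $\mu_0(m)$ be given by \eqref{e:mu}.

\noindent{\rm(i)} All $m$-manifolds admit a $k$-fold spinor bundle if, and only if, $\mu(m)$ divides $k$.

\noindent{\rm(ii)} For $m\ne8$, all orientable $m$-manifolds admit a $k$-fold spinor bundle if, and only if, $\mu_0(m)$ divides $k$. For $m=8$ the condition is that $k$ be even and at least $4$.

\noindent{\rm(iii)} Every Riemannian $m$-manifold, of any signature, carries a bundle of faithful complex Clifford modules of rank
\[
2^{m-\alpha(m-1)}\quad\text{if }4\nmid m,\qquad 2^{m+1-\alpha(m-1)}\quad\text{if }4\mid m.
\]
There is a closed $m$-manifold that carries no such bundle of smaller rank.

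The conditions in {\rm(i)} and {\rm(ii)} remain necessary if only closed manifolds are considered.
\end{thm}

\begin{proof}
The necessity in (i) and (ii) follows from Theorem \ref{t:lower} and Example \ref{ex:8}.

By Theorems \ref{t:crit} and \ref{t:upper}, the conditions are sufficient whenever $k=1$ or $2k+1\ge m$. For $m\ge9$ we have $n\ge5$ and
\[
\mu_0(m)\ge2^{[(n-1)/2]+1}\ge2^{n/2}\ge n,
\]
so all the required values of $k$ are covered. For $m\le8$ the numbers are as follows.
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\ \hline
\mu_0(m)&1&1&1&1&2&2&2&2\\
\mu(m)&1&1&1&2&2&2&2&4
\end{array}
\]
The only case left is $k=2$ with $m=6$ or $7$. By the Lemma, every orientable $7$-manifold admits a $2$-fold spinor bundle. Apply this to the orientation cover of $M$ if $m=7$, and to the total space of $\det TM$ if $m=6$. Proposition \ref{p:morita} then gives a $2$-fold spinor bundle on $M$. This proves (i) and (ii).

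We have $\alpha(m-1)=\alpha(n-1)$ for $m=2n-1$, and $\alpha(m-1)=\alpha(n-1)+1$ for $m=2n$. So the rank in (iii) is $2^n\mu(m)$, and existence follows from (i). Let $M$ be a closed manifold of index $\mu(m)$ from Theorem \ref{t:lower}, chosen orientable if $m$ is odd. For $m$ even, every non-zero module on $M$ is a multiple spinor bundle, so its rank is at least $2^n\mu(m)$. For $m$ odd, a faithful module has two non-zero summands $\varSigma^\pm$. By Proposition \ref{p:morita}(i), each of them has rank at least $2^{n-1}\mu(m)$.
\end{proof}

\begin{rem}
For $m\ge2$, let $r(m)$ be the least $r$ such that every closed orientable $m$-manifold is spin$^r$. Equivalently, it is the least codimension in which all these manifolds embed in spin manifolds \cite{AM}. Albanese and Milivojevi\'c proved that $r(m)$ is unbounded. Theorem \ref{t:lower} gives $2^{[(r(m)-1)/2]}\ge\mu_0(m)$, and Cohen's theorem \cite{Co} gives immersions in $\R^{2m-\alpha(m)}$. Hence
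\[
2n-1-2\alpha(n-1)\le r(m)\le m-\alpha(m).
\]
Thus $r(m)=m-O(\log m)$, and $r(m)=m-2$ whenever $m=2^j+1$ with $j\ge1$.
\end{rem}

\end{document}
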